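\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Lv}{\mathcal L}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Locally Stein domains in weakly complete surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32E40, 32E05, 32U10}

\begin{document}

\begin{abstract}
Mongodi and Slodkowski determined the geometry of a domain $D$ in a complex surface $X$, assuming that $X$ has a real-analytic plurisubharmonic exhaustion and that $D$ has a continuous one. We construct the exhaustion of $D$ instead of assuming it, and we do so without real-analyticity. Let $X$ be any surface with a continuous plurisubharmonic exhaustion, and let $D$ be a locally Stein domain on which this exhaustion is not constant. Then $D$ is weakly complete if and only if no exceptional curve is isolated in $X\setminus D$. In the real-analytic case this yields a classification of all locally Stein domains.
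\end{abstract}

\maketitle

\section{Introduction}

A complex manifold is \emph{weakly complete} if it has a continuous plurisubharmonic (psh) exhaustion function. Mongodi, Slodkowski and Tomassini \cite{MST} proved that a non-compact surface $X$ with a real-analytic psh exhaustion is a modification of a Stein space, or is proper over an open Riemann surface, or is of Grauert type, meaning that the components of its regular levels are foliated by dense complex curves. This trichotomy was carried over to domains $D\subseteq X$ with a smooth psh exhaustion in \cite{M}, and to domains with a continuous one in \cite[Theorem 1.1]{MS}. Recently Chen and Xiao \cite[Theorem 1.3]{CX} showed that a surface with any psh exhaustion has a smooth one.

All these results start from an exhaustion of $D$. Here we ask only that $D$ be locally Stein, so the question becomes the Levi problem in $X$.

There is one evident obstruction. By an \emph{exceptional curve} we mean a connected compact curve with negative definite intersection matrix. If such a curve is an open subset of $X\setminus D$, we say that it is \emph{isolated} in $X\setminus D$; then $D$ has no psh exhaustion. Write $\widehat D$ for the union of $D$ and all the exceptional curves isolated in $X\setminus D$. Our main result says that nothing else can go wrong.

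\begin{theorem}\label{main}
Let $X$ be a complex surface with a continuous psh exhaustion $\alpha$, and let $D\subseteq X$ be a locally Stein domain on which $\alpha$ is not constant. Then $\widehat D$ is a weakly complete domain, and $D$ is weakly complete if and only if $D=\widehat D$.
\end{theorem}

A real-analytic exhaustion of a non-compact surface is not constant on any open set. So we may apply \cite[Theorem 1.1]{MS} to $\widehat D$, and we obtain the following.

\begin{corollary}\label{tri}
Let $X$ be a non-compact complex surface with a real-analytic psh exhaustion, and let $D\subseteq X$ be any locally Stein domain. Then $D$ is obtained from $\widehat D$ by removing a locally finite family of disjoint exceptional curves, and one of the following holds:
\begin{enumerate}
\item $\widehat D$ is a modification of a Stein space of dimension $2$;
\item $X$ and $\widehat D$ are proper over open Riemann surfaces;
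\item $X$ and $\widehat D$ are of Grauert type.
\end{enumerate}
\end{corollary}

Theorem \ref{main} does not use the classification of \cite{MST}. It also applies to surfaces with no real-analytic psh exhaustion, such as Brunella's \cite{Bru}. It covers every domain which is not relatively compact. We leave open the case of a relatively compact domain on which all psh exhaustions of $X$ are constant; see Remark \ref{rest}.

The Levi problem had been solved in some special surfaces, for instance in bundles of compact curves over a Stein base \cite{Brun}, in the blow-up of $\C^2$ \cite{CJ} and in Hopf surfaces \cite{LY,Mie}. Most of our work concerns exceptional curves contained in $\partial D$. After contraction this is the difficulty met in the union problem for singular Stein surfaces. There Simha \cite{Sim} treated complements of curves, and Col\c toiu and Tib\u ar \cite{CT} proved the disc property for increasing unions. Stronger statements appear in \cite{Ala}, but the later survey \cite{Col} lists the problem as open, and we do not use them.

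Section 2 collects variants of known facts. Section 3 studies local maximum sets near an exceptional curve by a weighted $L^2$ estimate. Section 4 proves Theorem \ref{main} and draws some consequences. It relies on a Hodge index argument in the manner of Buchdahl \cite{Buch} and Lamari \cite{La}, here with a pseudoconvex boundary; the negativity of primitive forms is applied to weakly complete surfaces in \cite{CX} as well.

\section{Preliminary results}

Let $M$ be a complex surface with a Hermitian form $\omega$. A closed set $Z\subseteq M$ is a \emph{local maximum set} if no strongly psh function, defined near a point of $Z$, has a local maximum on $Z$ at that point. Equivalently, for every coordinate ball $B$, a function psh near $Z\cap\overline B$ attains its maximum over this set on $\partial B$. A third equivalent condition is that $M\setminus Z$ be locally Stein; see \cite{Sl}.

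Let $Z$ be such a set and $U\Subset M$. Applying Oka's lemma in finitely many charts and gluing by maxima (cf.\ \cite{El}), we get a continuous function $u_Z\ge0$ on $U\setminus Z$ with
\begin{equation}\label{oka}
\bigl|u_Z-\log^+(1/\dist(\cdot,Z))\bigr|\le C_0,\qquad \ddb u_Z\ge-C_0\,\omega ,
\end{equation}
where $C_0$ does not depend on $Z$.

Let $E$ be an exceptional curve. By \cite{Gr}, there are holomorphic functions $f_0,\dots,f_l$ near $E$ which generate the ideal of a divisor with support $E$ and define an immersion into $\mathbb P^l$. We put
\[
t=\log\sum|f_j|^2 .
\]
Then $\ddb t$ extends across $E$ as a K\"ahler form, and $|t|$ is comparable to $\log(1/\dist(\cdot,E))$. The sets $\{t<-s\}$ form a basis of strongly pseudoconvex neighborhoods of $E$.

For compact sets $L\subseteq Q$ in $M$, let $\widehat L_Q$ be the set of points of $Q$ at which $u\le\max_Lu$ for every continuous psh function $u$ defined near $Q$. The first part of the next lemma is Rossi's local maximum principle.

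\begin{lemma}\label{hull}
The set $\widehat L_Q\setminus L$ is a local maximum set in $M\setminus L$. If $\bigcup_Q\widehat L_Q\Subset M$ for every $L$, then $M$ is weakly complete.
\end{lemma}

\begin{proof}
For every compact $Y\subseteq Q\setminus\widehat L_Q$ there is a continuous psh function $u\ge0$ near $Q$ which vanishes on $\widehat L_Q$ and is positive on $Y$.

Suppose that $g$ is continuous and psh near a closed ball $\overline B$ disjoint from $L$, negative on $\widehat L_Q\cap\partial B$ and positive at some $p\in\widehat L_Q\cap B$. Take $Y=Q\cap\partial B\cap\{g\ge0\}$. For large $A$, the function equal to $\max(g,Au)$ in $B$ and to $Au$ elsewhere is psh near $Q$. It vanishes on $L$ and is positive at $p$, a contradiction.

For the second claim, exhaust $M$ by compact sets $L_j$ such that all the hulls of $L_j$ lie in the interior of $L_{j+1}$. Take $u_j\ge0$ continuous and psh near $L_{j+3}$, zero on $L_j$ and positive on $L_{j+3}\setminus\operatorname{int}L_{j+1}$. Rescale inductively so that $u_j\ge j$ on the latter set and $u_{j+1}>u_j$ on $\partial L_{j+3}$. Then $p\mapsto\max\{u_j(p):p\in L_{j+3}\}$ is a continuous psh exhaustion.
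\end{proof}

The following is a version, for compact sets, of the basic property of the minimal kernel \cite{ST}.

\begin{lemma}\label{kernel}
Let $Q\subset M$ be compact. Let $\Sigma$ be the set of points of $Q$ near which no continuous psh function, defined in a neighborhood of $Q$, is strongly psh. Then $\Sigma$ is a local maximum set.
\end{lemma}

\begin{proof}
Otherwise there is a smooth strongly psh function $g$ near a closed ball $\overline B$ which is negative on $\Sigma\cap\partial B$ and positive at some $p\in\Sigma\cap B$. Let $\kappa$ be smooth and convex, zero on $(-\infty,0]$ and strictly increasing on $(0,\infty)$. Let $\rho\in C_c^\infty(B)$ equal $1$ near $\Sigma\cap\overline B\cap\{g\ge0\}$. The function $\rho\,\kappa(g)$ is psh near $\Sigma$ and strongly psh at $p$. The set of points of $Q$ near which it is not psh is compact and disjoint from $\Sigma$. Adding a large multiple of a psh function which is strongly psh near that set, we contradict $p\in\Sigma$.
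\end{proof}

Next we adapt Alexander's area estimate \cite{Al}.

\begin{lemma}\label{measure}
Let $Z\ni0$ be a local maximum set in a neighborhood of the closed unit ball $\overline B\subset\C^2$. There is a probability measure $\nu$ on $Z\cap\overline B$ which gives mass at most $\pi r^2$ to every ball of radius $r$.
\end{lemma}

\begin{proof}
Suppose that both coordinate projections of $Z\cap\overline B$ have area less than $1$. The Cauchy transform of the characteristic function of a plane set of area $a$ is bounded by $\sqrt{a/\pi}$. So there are functions $g_j$, holomorphic near the two projections, with $|g_j(z)-\bar z|\le\pi^{-1/2}$. The function $1-\sum z_jg_j(z_j)$ equals $1$ at the origin and has modulus at most $\sqrt{2/\pi}$ on $Z\cap\partial B$, which is impossible. Hence one projection has area at least $1$. Lift its normalized area measure by a Borel section.
\end{proof}

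Finally we need the twisted estimate of Ohsawa and Takegoshi.

\begin{lemma}\label{L2}
Let $\Omega$ be a surface which becomes Stein after removing a hypersurface. Let $v\le-1$ be smooth and strongly psh, and let $\varphi$ be smooth with $\ddb\varphi\ge-\ddb v/(4|v|)$. Use the metric $\ddb v$. Then every $\db$-closed $(2,1)$-form $\gamma$ with $\|\gamma\|^2=\int|\gamma|^2e^{-\varphi}dV<\infty$ equals $\db u$ for some $u$ with
\[
\int|u|^2v^{-2}e^{-\varphi}dV\le24\,\|\gamma\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\eta,\lambda>0$ be smooth functions on a Stein manifold such that
\[
G=\eta\,\ddb\varphi-\ddb\eta-\lambda^{-1}i\partial\eta\wedge\db\eta>0 .
\]
By \cite[Proposition 3.1]{D00} and exhaustion, $\db u=\gamma$ has a solution with $\int(\eta+\lambda)^{-1}|u|^2e^{-\varphi}\le2\int|\gamma|^2e^{-\varphi}$, both integrals being taken in the metric $G$. Choose $\eta=|v|+\log|v|$ and $\lambda=(1+|v|)^2$. Then $G\ge\frac12\ddb v$ and $\eta+\lambda\le6v^2$. Since $u$ and $\gamma$ are locally $L^2$, the equation extends across the hypersurface.
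\end{proof}

\section{Exceptional curves and local maximum sets}

This section is devoted to the following statement.

\begin{proposition}\label{local}
Let $E$ be an exceptional curve with an open neighborhood $U_0$. Let $K$ be a local maximum set in $U_0\setminus E$ whose closure meets $E$. Let $Z_n$, $n\ge1$, be local maximum sets in $U_0$, disjoint from $E$, such that for some $c_0,N_0>0$
\begin{equation}\label{sep}
\dist(p,K)\ge c_0\dist(p,E)^{N_0}\qquad\text{for all }p\in\textstyle\bigcup_nZ_n .
\end{equation}
Then some neighborhood of $E$ meets none of the $Z_n$.
\end{proposition}

We assume that $\dist(Z_n,E)\to0$ and seek a contradiction. The idea is that $Z_n$ then surrounds $E$, so $K$ has to pass close to it. On the other hand, the sets $Z_n$ produce psh functions with very steep poles along $E$. With these, Lemma \ref{L2} gives a function separating $K$ from $Z_n$ whose energy is too small.

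The hypotheses survive blowing up points of $E$. So we suppose that $E$ has smooth components with normal crossings, and that $\omega=\ddb t$. We work in $U=\{t<-s\}$ with $s$ large. The letters $C,c$ denote positive constants independent of $n$ and of the parameter $k$ introduced below.

Cover $E$ by finitely many charts $V$ of two kinds. Each node has a \emph{nodal} chart $\{|z|,|w|<1/e\}$ in which $E=\{zw=0\}$, and these charts have disjoint closures. In a \emph{regular} chart $E=\{w=0\}$, and its closure contains no node. Everything attached to a chart is defined near its closure. Replacing the divisor by a multiple and enlarging the family $\{f_j\}$, we can arrange that $z=f'/f$ and $w=f''/f$ with $f,f',f''$ in the family. Fix $\rho_V\in C_c^\infty(V,[0,1])$ such that the interiors of the sets $\{\rho_V=1\}$ cover $E$.

Outside $E$ we use logarithmic coordinates $\zeta$, with $x_j=\operatorname{Re}\zeta_j$, and a function $r$ comparable to $|t|$:
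\[
\begin{aligned}
&\zeta=(-\log z,-\log w),&&r=(x_1^2+x_2^2)^{1/2}&&\text{in a nodal chart},\\
&\zeta=(z,-\log w),&&r=x_2&&\text{in a regular chart}.
\end{aligned}
\]
For a tangent vector $\xi$, we write $|\xi|$ for its Euclidean norm in these coordinates and $\Lv g=\sum g_{j\bar k}\xi_j\bar\xi_k$. Other Hermitian forms are also evaluated on $\xi$. In a nodal chart, $\Lv r=|x_2\xi_1-x_1\xi_2|^2/(4r^3)$.

For a small constant $c'>0$ put
\[
\mu=|t|+\log|t|+c'\sum_{V\text{ nodal}}\rho_V\,(x_1+x_2-r),\qquad\Theta=-\ddb\mu .
\]
Then $\mu$ is comparable to $|t|$, and
\begin{equation}\label{theta}
\Theta\ge c\,(\omega+|\partial t|^2/t^2),\qquad\Theta\ge c\,\Lv r\ \text{ in nodal charts},\qquad|\xi|^2\le Ct^2\Theta .
\end{equation}
Indeed, the first two terms of $\mu$ contribute at least $\omega+|\partial t|^2/t^2$, and near a node the third contributes $c'\Lv r$. In the rest of a nodal chart one of the $x_j$ is bounded, say $x_1$, and $x_1+x_2-r=x_1-x_1^2/(x_2+r)$. So there $\Lv r$ and the Levi form of $\rho_V(x_1+x_2-r)$ are $O(\omega+|\partial t|^2/t^2)$. The last inequality follows from the other two. In a nodal chart we use here that $-\partial t=a_1\xi_1+a_2\xi_2+O(|\xi|_\omega)$ with $a_1,a_2>0$.

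We measure distances with the metrics $H_V=\sum e^{2m_j}|d\zeta_j|^2$ defined by
\[
\begin{aligned}
&e^{-m_j}=b_j:=x_j^2/r^2&&\text{in a nodal chart},\\
&e^{m_1}=r^2\ell(z),\quad m_2=0&&\text{in a regular chart}.
\end{aligned}
\]
Here $\ell(z)|dz|$ is a fixed smooth metric on the regular part of $E$, equal to $|dz|/(|z|\log^2|z|)$ in the nodal charts. For a closed set $Z$, let $\delta_V(p)=\delta_V^Z(p)$ be the infimum of $20$ and of the lengths $|\eta|_{H_V(p)}$ of the vectors with $p+\eta\in Z$. The translation is taken in the coordinates $\zeta$.

Where two charts overlap, the transition is $z\mapsto\phi(z)+O(w)$, $w\mapsto wg(z,w)$ with $g\neq0$, and $|\eta_1|\le C|\eta|_{H_V}/t^2$. It follows that
\begin{equation}\label{overlap}
\delta_{V'}=\delta_V\,(1+O(1/|t|)).
\end{equation}

These metrics are chosen so as to gain a factor $1/\mu$ over \eqref{oka}.

\begin{lemma}\label{weight}
For every local maximum set $Z$ in $U_0\setminus E$ there is a continuous function $\psi_Z\ge0$ on $U\setminus(E\cup Z)$ such that $|\psi_Z-\log^+(1/\delta_V)|\le C$ in every chart and
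\[
\ddb\psi_Z\ge-C\,\Theta/\mu .
\]
The constant does not depend on $Z$.
\end{lemma}

\begin{proof}
Fix a chart and a point $p$ with $\delta=\delta_V(p)<1$. Let $g$ be smooth and touch $-\log\delta_V$ from above at $p$. Let $\eta$ be a shortest vector with $q=p+\eta\in Z$, and put $\tau_j=e^{m_j}\eta_j/\delta$, so that $|\tau_1|^2+|\tau_2|^2=1$.

Extend $\eta$ to a holomorphic vector field such that each $e^{m_j}|\eta_j|$ has zero gradient at $p$. The Hartogs radius $R(\zeta)$ of the complement of $Z$ in the direction $\eta(\zeta)$ has $-\log R$ psh. Moreover $\delta_V\le R\,|\eta|_{H_V}$, with equality at $p$. Hence, at $p$,
\[
\Lv g\ge-\mathcal D,\qquad\mathcal D=\sum|\tau_j|^2\Lv m_j .
\]
Also $g\ge-\log|q-\zeta|_{H_V(\zeta)}$, with equality at $p$. Put $A_j=e^{m_j}\xi_j\bar\tau_j$ and $A=A_1+A_2$. Comparing gradients gives
\begin{equation}\label{grad}
A=2\delta\Bigl(\partial g+\sum|\tau_j|^2\partial m_j\Bigr).
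\end{equation}

In a nodal chart,
\[
\Lv m_j=\frac{4\Lv r}{r}-\frac{|\xi|^2}{2r^2}+\frac{|\xi_j|^2}{2x_j^2},\qquad|\partial m_j|\le\frac{|\xi|}r+\frac{|\xi_j|}{x_j}.
\]
We have $b_1+b_2=1$ and $\sum b_j|A_j|=\sum|\tau_j\xi_j|\le|\xi|$. Therefore
\[
r^2\sum\frac{|\tau_j\xi_j|^2}{x_j^2}=\sum b_j|A_j|^2=\Bigl(\sum b_j|A_j|\Bigr)^2+b_1b_2\bigl(|A_1|-|A_2|\bigr)^2\le|\xi|^2+\frac{|A|^2}4 .
\]
Thus $\mathcal D\le4\Lv r/r+|A|^2/(8r^2)$, while \eqref{grad} gives $|A|\le4\delta|\partial g|+C|\xi|/r$.

In a regular chart, $\Lv m_1\le C|\xi_1|^2$ and
\[
|\tau_1\xi_1|\le C|A_1|/r^2\le C(|A|+|\xi|)/r^2 .
\]
So $\mathcal D\le C(|A|^2+|\xi|^2)/r^4$, and \eqref{grad} gives the same bound for $|A|$ as before.

In both cases \eqref{theta} yields $\Lv g\ge-C\Theta/\mu-\delta^2|\partial g|^2$. Let $\kappa(y)=y+e^{-2y}/4$. At $y=-\log\delta$ we have $\frac12\le\kappa'\le1$ and $\kappa''=\delta^2$, so $\Lv\kappa(g)\ge-C\Theta/\mu$. Since $g$ was an arbitrary test function,
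\[
\psi_V=\max\bigl(1,\kappa(\log^+(1/\delta_V))\bigr)
\]
satisfies $\ddb\psi_V\ge-C\Theta/\mu$.

By \eqref{overlap}, $|\psi_V-\psi_{V'}|<C'/|t|$ on overlaps. So $\psi_Z=\max_V(\psi_V+C'\rho_V/|t|)$ is continuous. It has the required Levi form, because
\[
|\Lv(\rho_V/|t|)|\le C(\omega/|t|+|\partial t|^2/|t|^3)\le C\Theta/\mu .\qedhere
\]
\end{proof}

Write $u_n=u_{Z_n}$ for the functions in \eqref{oka}.

\begin{lemma}\label{surround}
We have $\min_Eu_n\to\infty$; that is, $\max_{p\in E}\dist(p,Z_n)\to0$.
\end{lemma}

\begin{proof}
On each component $E_i$, the function $u_n$ is $C_0\omega$-subharmonic, so $\int_{E_i}(\max_{E_i}u_n-u_n)\,\omega\le C$. If $u_n\le M$ at a point of $E_i$, then $u_n\le M+C$ on a disc whose radius depends only on $M$. Hence $\max_{E_i}u_n$ is bounded in terms of $M$. The claim follows, since $E$ is connected and $\max_Eu_n\to\infty$.
\end{proof}

\begin{lemma}\label{cross}
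For large $n$ there are points $p_n\in K$, with $t(p_n)\to-\infty$, such that $\delta_V^{Z_n}(p_n)\le10$ for some chart with $p_n\in\overline V$.
\end{lemma}

\begin{proof}
Fix a large $R$. Suppose that $\delta_V^{Z_n}>10$ on $K\cap\overline V\cap\{t\le-R\}$ for every $V$. We show that $n$ is bounded in terms of $R$.

To a point $p=(z,w)$ of a regular chart, or of a nodal chart with $x_2\ge x_1$, attach the disc $\lambda\mapsto(z,\lambda w)$, $|\lambda|\le1$. To a point of a nodal chart with $x_1\ge x_2$, attach the disc $\lambda\mapsto(\lambda z,w)$. These discs are centered on $E$, and their boundaries lie within $H_V$-distance $2\pi$ of $p$.

Let $p$ be a point where all the $\delta_V^{Z_n}$ exceed $10$. We claim that if one disc attached to $p$ avoids $Z_n$, then all of them do. Discs coming from two different charts are joined, by linear interpolation, through discs whose boundaries stay within distance $2\pi+O(t^2|w|)$ of $p$. So the continuity principle in the complement of $Z_n$ applies.

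It remains to compare the two discs at a point with $x_1=x_2$. The torus through such a point lies within distance $2\sqrt2\,\pi<10$ of it. If the $w$-disc avoids $Z_n$, then by the continuity principle so do all its rotations in $z$. These contain the boundaries of the $z$-discs through the points $(z,\lambda w)$, $|\lambda|\le1$. The disc with $\lambda=0$ lies in $E$ and so avoids $Z_n$. Hence they all do, and the claim is proved. By the continuity principle again, whether the attached discs avoid $Z_n$ is a locally constant property of such points $p$.

Take $q\in K$ so close to $E$ that its discs avoid $Z_n$. The component of $q$ in the compact set $K\cap\{t(q)\le t\le-R\}$ contains a point $p$ with $t(p)=-R$; otherwise $t$ would have a local maximum on $K$. So a disc attached to $p$ avoids $Z_n$. On its boundary, $u_n$ is bounded in terms of $R$. By \eqref{oka} and the maximum principle, $u_n$ is bounded in terms of $R$ at its center too. Lemma \ref{surround} now bounds $n$.
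\end{proof}

On $U$ we have $e^{-C\mu}\le\dist(\cdot,E)\le e^{-c_1\mu}$ for some $c_1>0$. Fix $C_1\ge c_1$ so large that $C_0\omega\le\frac12C_1\Theta$ and that the set
\[
F=\bigl\{p\in U\setminus E:\ \dist(p,\textstyle\bigcup_nZ_n)\le e^{-C_1\mu(p)}\bigr\}
\]
is disjoint from $K$. This is possible by \eqref{sep}. Fix also $\rho\in C_c^\infty(U)$ equal to $1$ near $E$.

\begin{lemma}\label{steep}
For arbitrarily large $k$ there are a closed subset $P\subseteq F$ of $U$, with $U\setminus P$ locally Stein, and a continuous function $v_k\le-1$ on $U\setminus(E\cup P)$, such that $v_k=-\mu$ near $\supp d\rho$, the function $v_k+k\mu$ is constant near $E$, and
\begin{equation}\label{inv}
\ddb v_k\ge\tfrac1{10}\,(1+|v_k|/\mu)\,\Theta .
\end{equation}
\end{lemma}

\begin{proof}
Start with $k=1$, $P=\emptyset$ and $v_1=-\mu$. Given $k$, $P$ and $v_k$, put $\lambda=k/(C_1-c_1/2)$, so that $k<\lambda C_1\le2k$. We produce the same data for $k'=(k+\lambda C_1)/2$. This suffices, because $k'/k$ is a fixed number greater than $1$.

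Choose $s_0$ so large that $\mu<s_0$ on $\partial U\cup\supp d\rho$, and that $v_k=-k\mu+a$ near $\{\mu\ge s_0\}$ with $|a|\le ks_0$. Let
\[
P_n=(Z_n\cap U)\cup\{u_n\ge C_1\mu+C_0\}.
\]
This set is contained in $F$, avoids a neighborhood of $E$, and has locally Stein complement. Outside $E\cup P_n$ put
\[
g=\lambda(u_n-C_1\mu)+a',\qquad a'=-ks_0+a-\lambda C_0-1 .
\]
Then $g<-ks_0+a-1$ and $\ddb g\ge\frac k2\Theta$.

Given $s_1$, Lemma \ref{surround} shows that $u_n\ge c_1s_1-C_0-1$ on $\{\mu=s_1\}$ for large $n$. On this level, therefore,
\[
g\ge-ks_1+\tfrac12\lambda c_1s_1-\lambda(C_0+1)+a'.
\]
Choose $s_1>s_0$ so large that the right-hand side exceeds $-ks_1+a$ and that $|a'|\le2ks_1$. Then choose $n$. Outside $E\cup P\cup P_n$ define
\[
v_{k'}=\begin{cases}v_k&\mu\le s_0,\\ \max(v_k,g)&s_0\le\mu\le s_1,\\ \max(g,-k'\mu+a'')&\mu\ge s_1,\end{cases}
\]
where $a''\le0$ is so negative that $-k'\mu+a''<g$ on $\{\mu=s_1\}$.

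The pieces match, and $v_{k'}\le-1$. Since $u_n$ is bounded near $E$ and $k'<\lambda C_1$, we have $v_{k'}=-k'\mu+a''$ near $E$. On $\{\mu\ge s_0\}$ we have $|v_{k'}|\le4k\mu$ and $\ddb v_{k'}\ge\frac k2\Theta$, which gives \eqref{inv}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Take $k$, $P$ and $v_k$ from Lemma \ref{steep}. Let $U^k$ be a neighborhood of $E$ on which $\rho=1$ and $v_k+k\mu$ is constant. In what follows $n$ is large in terms of $k$.

\medskip
\emph{Step 1: a cell containing points of $K$ and of $Z_n$.}
Let $p_n=(z_0,w_0)$ be the point of Lemma \ref{cross}, and put $R=|t(p_n)|$. Set $(r_1,r_2)=(b_1|z_0|,b_2|w_0|)$ if the chart is nodal and $(r_1,r_2)=(r^{-2},|w_0|)$ if it is regular, with $b_j$ and $r$ evaluated at $p_n$. We use the coordinates
\[
y=\Bigl(\frac{z-z_0}{r_1},\frac{w-w_0}{r_2}\Bigr).
\]
There is a point $p_n'\in Z_n$ with $|y(p'_n)|\le C$. On $y$-balls of a fixed small radius around $p_n$ and $p_n'$, the metric $H_V$ is uniformly comparable to $|dy|^2$.

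Lemma \ref{measure} gives probability measures $\nu$ on $K$ and $\nu'$ on $Z_n$, supported in the balls of half that radius, with mass $O(\varrho^2)$ on balls of radius $\varrho$. Let $\B$ be a $y$-ball of fixed radius, centered at $p_n$, whose half contains both supports. Let $d$ be the $y$-distance to the union of the supports. By Lemma \ref{weight},
\begin{equation}\label{wcell}
e^{\psi_K+\psi_{Z_n}}\ge c/d\qquad\text{on }\B .
\end{equation}

Next put
\[
\phi'=\log\bigl(e^t+|f'-z_0f|^2/r_1^2+|f''-w_0f|^2/r_2^2\bigr).
\]
The form $\ddb\phi'$ extends smoothly across $E$. On $\B$ it is the pull-back of the Fubini--Study form by a bounded map having $y_1,y_2$ among its affine components. Hence $\ddb\phi'\ge c\,\ddb|y|^2$ there. Moreover $0\le\phi'-t\le C_2R$ for a constant $C_2$, and $|t|\ge R/2$ on $\B$.

Let $N=2C_2+4$, and let $\phi$ be a regularized maximum of $0$ and $\phi'-t+N|t|-(C_2+1)R$. Then $0\le\phi\le N|t|$, and $\phi$ is supported in $U_n=\{t<-R/(2N)\}$. The form
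\[
\omega_n=(N+1)\omega+\ddb\phi
\]
is closed and semipositive, and it equals $\ddb\phi'$ on $\B$ and near $E$. In particular it is smooth on $U$. For large $n$ we have $\B\subset U_n\subset U^k$.

\medskip
\emph{Step 2: a function separating $K$ from $Z_n$.}
Let $\Omega=U\setminus(E\cup K\cup P\cup Z_n)$. The set $\Omega\setminus\{f_0=0\}$ is locally Stein in the Stein manifold $U\setminus\{f_0=0\}$, hence Stein \cite{DG}. On $\Omega$ put
\[
v=v_k+\epsilon k\phi,\qquad\varphi=\epsilon(\psi_K+\psi_{Z_n}),
\]
where $\epsilon\in(0,1)$ is small and independent of $k$ and $n$. If $\epsilon(N+1)\omega\le\Theta/2$ and $\epsilon N|t|\le\mu/2$, then $v\le-1$, the function $v$ still satisfies \eqref{inv}, and
\begin{equation}\label{big}
\ddb v\ge ck\,(\omega+\omega_n)\qquad\text{on }\Omega\cap U^k .
\end{equation}
By Richberg's theorem \cite{Ri} we may take $v$ and $\varphi$ smooth, at the cost of changing the constants. By \eqref{inv} and Lemma \ref{weight}, the hypotheses of Lemma \ref{L2} hold if $\epsilon$ is small enough.

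Fix, independently of $k$ and $n$, a smooth function $\chi_0$ on $U\setminus E$ equal to $0$ near $K$ and to $1$ near $F$. Let $\chi$ be the product of $\chi_0$ and a cutoff which is $0$ near $E$ and $1$ near $P\cup Z_n\cup\supp d\rho$. The form $\rho\,\db\chi$ has compact support in $\Omega$. This is where we use that $P$ and $Z_n$ stay away from $E$.

The form $\db\rho\wedge\db\chi=\db\rho\wedge\db\chi_0$ is fixed, and $v$ and $\varphi$ are uniformly bounded on its support. So if $\gamma=\db u$ is as in Lemma \ref{L2}, then
\[
\Bigl|\int\gamma\wedge\rho\,\db\chi\Bigr|=\Bigl|\int u\wedge\db\rho\wedge\db\chi_0\Bigr|\le C\|\gamma\| .
\]
By the Riesz representation theorem there is a $(0,1)$-form $\beta$ on $\Omega$ such that
\begin{equation}\label{beta}
\int_\Omega e^\varphi\,i\bar\beta\wedge\beta\wedge\ddb v\le C,\qquad\int_\Omega\gamma\wedge(\beta-\rho\,\db\chi)=0
\end{equation}
for all $\db$-closed $\gamma$ on $\Omega$ with $\|\gamma\|<\infty$.

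Extend $\beta$ by zero to $U'=\{t<-s+1\}$. Since $\ddb v\ge c\omega$ and $\varphi$ is bounded below, $\beta$ is in $L^2$, and every smooth $(2,1)$-form on $U'$ has finite norm on $\Omega$. Taking exact forms $\gamma$ in \eqref{beta}, we see that $\beta-\rho\,\db\chi$ is $\db$-closed on $U'$. We have $H^1_c(U',\mathcal O)=0$, by Serre duality and the Grauert--Riemenschneider vanishing theorem \cite{GR}. So there is a compactly supported function $h_n\in W^{1,2}(U')$ with
\[
\db(h_n-\rho\chi)=\beta-\rho\,\db\chi,\qquad\text{that is,}\qquad\db h_n=\beta+\chi_0\,\db\rho .
\]

\medskip
\emph{Step 3: the energy of $h_n$ on the cell.}
For a $1$-form $\theta$ of pure type and a semipositive form $\sigma$, let $\|\theta\|^2_{\sigma,Y}$ be the integral over $Y$ of the nonnegative form $\pm i\theta\wedge\bar\theta\wedge\sigma$. If $\sigma$ is smooth and closed and $h\in W^{1,2}(U')$ has compact support, Stokes' theorem gives
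\begin{equation}\label{stokes}
\|\partial h\|_{\sigma,U'}=\|\db h\|_{\sigma,U'} .
\end{equation}
Therefore $h_n$ is bounded in $W_0^{1,2}(U')$. By \eqref{wcell}, \eqref{big} and \eqref{beta},
\begin{equation}\label{small}
\|\db h_n\|^2_{\omega+\omega_n,U^k}\le\frac Ck,\qquad\int_\B|\db h_n|^2d^{-\epsilon}\le\frac Ck .
\end{equation}
Here and below, integrals over $\B$ use the Euclidean metric in $y$.

Pass to a subsequence along which $h_n\to h_\infty$ weakly in $W^{1,2}$ and strongly in $L^2$. Apply \eqref{stokes}, with $\sigma=\omega$, to $h_n-h_\infty$ multiplied by a cutoff which is supported in $U^k$ and equals $1$ near $E$. Since $U_n$ shrinks to $E$, we get
\[
\|\partial h_n\|^2_{\omega,U_n}\le C/k+o(1).
\]
Now $\omega_n=(N+1)\omega$ outside $U_n$. Subtracting the squares of the identities \eqref{stokes} for these two forms, we find
\[
\|\partial h_n\|^2_{\omega_n,U_n}\le\|\db h_n\|^2_{\omega_n,U_n}+(N+1)\|\partial h_n\|^2_{\omega,U_n}.
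\]
Hence, for some large $n$,
\begin{equation}\label{energy}
\int_\B|dh_n|^2\le C/k .
\end{equation}

\medskip
\emph{Step 4: the contradiction.}
Let $\gamma_0$ be the Bochner--Martinelli transform of $\nu'-\nu$ in the coordinates $y$. It is a $(2,1)$-form with $\db\gamma_0=\nu'-\nu$, and
\[
|\gamma_0(y)|\,d(y)^{\epsilon/2}\le C\int|y-y'|^{-3+\epsilon/2}\,d\bar\nu(y'),\qquad\bar\nu=\nu+\nu'.
\]
By the growth bound on the two measures,
\begin{equation}\label{BM}
\int_\B|\gamma_0|^2d^{\epsilon}\le C\iint|y-y'|^{\epsilon-2}\,d\bar\nu(y)\,d\bar\nu(y')\le C .
\end{equation}
Fix $\theta\in C_c^\infty(\B)$ equal to $1$ near the closed half ball. The form $\varpi=\db\theta\wedge\gamma_0$ is smooth and uniformly bounded, and its integral is zero. As $U'$ is non-compact, there is a smooth $(2,1)$-form $\gamma_1$ on $U'$ with $\db\gamma_1=-\varpi$.

The form $\gamma=\theta\gamma_0+\gamma_1$ satisfies $\db\gamma=\nu'-\nu$, so it is closed on $\Omega$. It has finite norm by \eqref{wcell} and \eqref{BM}. Thus \eqref{beta} applies to it. Since $\rho\chi$ is $1$ on $\supp\nu'$ and $0$ on $\supp\nu$,
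\[
1=\int\gamma\wedge\db(\rho\chi)=\int\gamma\wedge\db h_n=\int_\B\theta\gamma_0\wedge\db h_n-\int_\B h_n\varpi .
\]
The first term on the right is $O(k^{-1/2})$ by \eqref{small} and \eqref{BM}. So is the second, by \eqref{energy} and Poincar\'e's inequality. This is absurd for large $k$.
\end{proof}

\section{Locally Stein subdomains of a weakly complete surface}

The passage from the local to the global statement rests on an alternative for compact sets.

\begin{lemma}\label{alt}
Let $W$ be a relatively compact domain, with non-empty smooth pseudoconvex boundary, in a complex surface. For every compact set $Q\subset W$, one of the following holds.
\begin{enumerate}
\item[(a)] There is a negative psh function $v$ on $W$ which is pluriharmonic outside $Q$ and tends to $0$ at $\partial W$.
\item[(b)] The union $\mathcal E$ of the compact curves in $Q$ consists of finitely many disjoint exceptional curves, possibly none. Near $Q$ and outside $\mathcal E$ there is a continuous function $w$ with $\ddb w\ge\omega$ and $w\ge-C\log^+(1/\dist(\cdot,\mathcal E))-C$.
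\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that there are smooth semipositive $(1,1)$-forms $g_n$, compactly supported in smaller and smaller neighborhoods of $Q$, such that
\[
\int g_n\wedge\omega=1,\qquad\sup|\ddb g_n|\to0 .
\]
Solve the Dirichlet problem $\ddb v_n\wedge\omega=g_n\wedge\omega$, $v_n|_{\partial W}=0$. The solutions are nonpositive, and they are bounded in $L^1$, as one sees by pairing with a solution of the adjoint problem.

The real form $\sigma_n=g_n-\ddb v_n$ is primitive, so $\sigma_n^2=-c|\sigma_n|^2\omega^2$. On the other hand,
\[
\int_W\sigma_n^2=\int_Wg_n^2-2\int_Wv_n\,\ddb g_n+\int_W(\ddb v_n)^2 .
\]
The first term is nonnegative and the second tends to $0$. By Stokes' theorem, the third is the integral over $\partial W$ of the Levi form times a positive multiple of $|dv_n|^2$, so it is nonnegative too. Therefore $\sigma_n\to0$ in $L^2$.

Along a subsequence, $g_n$ converges to a positive current $T\ne0$ supported in $Q$, and $v_n$ converges weakly to some $v$. Near $\partial W$ the convergence is smooth up to the boundary, by elliptic regularity. We get $\ddb v=T$, and (a) holds.

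If no such sequence exists, there are a neighborhood $O$ of $Q$ and a constant $C$ such that $\int g\wedge\omega\le C\sup|\ddb g|$ for all smooth semipositive $g$ with compact support in $O$. Apply the Hahn--Banach theorem to the sublinear functional
\[
f\mapsto\inf_g\Bigl(C\sup|f+\ddb g|-\int g\wedge\omega\Bigr)
\]
on compactly supported continuous $4$-forms. It gives a measure $w_0$ on $O$ with $\ddb w_0\ge\omega$, and this measure is given by a psh function. We now use Demailly's approximation \cite[Proposition 3.7]{D92}, whose construction applies near any compact set. After shrinking $O$ and rescaling, we may suppose that $w_0$ has analytic singularities along a proper analytic set $A$ and is smooth elsewhere.

Every compact curve in $O$ lies in $A$, so $\mathcal E$ has finitely many irreducible components $E_j$. Let $a_j>0$ be the generic Lelong number of $w_0$ along $E_j$. Removing these divisorial poles from $w_0$, we obtain a singular metric on $-\sum a_jE_j$ with curvature at least $\omega$, which can be restricted to each $E_i$. Hence $(\sum a_jE_j)\cdot E_i<0$ for all $i$, and the intersection matrix of $\mathcal E$ is negative definite.

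The functions $\max(w_0,-j)$ show that the set $\Sigma$ of Lemma \ref{kernel} lies in $A$. A compact local maximum set inside $A$ is a union of compact curves, so $\Sigma\subseteq\mathcal E$. Let $t$ be the function of Section 2 near $\mathcal E$, and let $\rho$ be a cutoff equal to $1$ near $\mathcal E$ and supported where $t$ is defined. There is a continuous psh function $w_1$ near $Q$ which is strongly psh near $Q\setminus\operatorname{int}\{\rho=1\}$. For large $B$, a multiple of $Bw_1+\rho t$ satisfies (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ be an exceptional curve isolated in $X\setminus D$, and let $U$ be a small strongly pseudoconvex neighborhood of it. The curves $U\cap\{f_0=\epsilon\}$, $\epsilon\neq0$, lie in $D$ and come arbitrarily close to $E$. A psh function on $D$ is bounded on them by its maximum on $\partial U$. So $D$ is not weakly complete unless $D=\widehat D$.

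The isolated exceptional curves are pairwise disjoint, and $\alpha$ is constant on each of them. Those which meet a given compact set therefore lie in a fixed smoothly bounded, relatively compact domain. They are independent in its second homology, so they are finite in number. Thus the family is locally finite, and $\widehat D$ is a locally Stein domain with no exceptional curve isolated in its complement. From now on we assume $D=\widehat D$.

Let $a=\sup_D\alpha$. As $\alpha$ is not constant on $D$, we have $\alpha<a$ on $D$. If $a$ is finite, replace $X$ by the component of $\{\alpha<a\}$ containing $D$, and $\alpha$ by $1/(a-\alpha)$. In either case $D$ is now not relatively compact in $X$. If $\alpha$ is not smooth, we replace it by a smooth psh exhaustion, using \cite[Theorem 1.3]{CX}.

Fix a compact set $L\subset D$. Let $\Lambda$ be the closure in $X$ of the union of the hulls $\widehat L_{Y}$, where $Y\supseteq L$ runs over the compact subsets of $D$. This set is compact, since $\alpha\le\max_L\alpha$ on it. By Lemma \ref{hull}, it is enough to show that $Q=\Lambda\setminus D$ is empty.

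Choose a regular value $b>\max_L\alpha+2$ so large that $\Lambda$ lies in one component $W$ of $\{\alpha<b\}$. Every continuous psh function $g$ on $D\cap W$ satisfies
\begin{equation}\label{maxp}
g\le\max_Lg\qquad\text{on each }\widehat L_Y .
\end{equation}
Indeed, for large $B$, consider the function equal to $\max(g-\max_Lg,\,B(\alpha-b+2))$ on $W\cap\{\alpha<b-1\}$ and to $B(\alpha-b+2)$ elsewhere. It is psh near $Y$ and nonpositive on $L$. We now apply Lemma \ref{alt} to $W$ and $Q$.

\smallskip
\emph{Case} (a). The function $v$ is pluriharmonic on $D\cap W$. Put $m=\min_Lv<0$. By \eqref{maxp} applied to $-v$, and by upper semicontinuity, $v\ge m$ on $Q$.

For $m'<m$, the current $\ddb v$ is thus carried by $\{v>m'\}$. On this set it coincides with $\ddb\max(v,m')$, by the locality of $\ddb$ in the plurifine topology \cite{BT}. So $\max(v,m')-v$ is nonnegative, has nonnegative Levi form, and has compact support in $W$. It therefore vanishes, and $v\ge m$ on all of $W$.

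Hence $v$ attains its minimum at a point of $L$, and it is constant on the component of $D\cap W$ through that point. But $D$ is connected and not relatively compact, so this component reaches $\partial W$, where $v$ tends to $0$. Case (a) cannot occur.

\smallskip
\emph{Case} (b). Take a small neighborhood $O$ of $Q$ with $\overline O\cap L=\emptyset$. The function
\[
\Psi=u_{X\setminus D}+(C_0+1)\,w
\]
is continuous and strongly psh near $D\cap\overline O$. By Lemma \ref{hull}, its maximum over $\widehat L_Y\cap\overline O$ is attained on $\Lambda\cap\partial O$, which is a compact subset of $D$. So $\Psi$ is bounded on the sets $\widehat L_Y\cap O$, uniformly in $Y$. On these sets, therefore,
\[
\log^+\frac1{\dist(\cdot,X\setminus D)}\le C\log^+\frac1{\dist(\cdot,\mathcal E)}+C .
\]
It follows that $Q=\mathcal E$.

If $Q\neq\emptyset$, a sequence of hulls accumulates on a connected component $E$ of $\mathcal E$, and near $E$ these hulls satisfy \eqref{sep} with $K=X\setminus(D\cup E)$. The set $K$ is a local maximum set outside $E$. Its closure meets $E$, because $E$ is not isolated in $X\setminus D$. This contradicts Proposition \ref{local}, so $Q$ is empty.
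\end{proof}

We end with two consequences. The first covers every proper family of curves over an open Riemann surface, whatever its singular fibres; the case of bundles is due to Brun \cite{Brun}.

\begin{corollary}
Let $X$ be a weakly complete surface with a non-constant holomorphic function $f$. Then $\widehat D$ is holomorphically convex for every locally Stein domain $D\subseteq X$.
\end{corollary}

\begin{proof}
The exhaustions $\alpha$ and $\alpha+|f|^2$ are not both constant on $D$. So $\widehat D$ is weakly complete, and it has a smooth psh exhaustion by \cite{CX}. By Ohsawa's theorem \cite{Oh}, a surface with a smooth psh exhaustion and a non-constant holomorphic function is holomorphically convex.
\end{proof}

The second is a theorem of Behnke--Stein type.

\begin{corollary}
Let $X$ be a surface with a continuous psh exhaustion $\alpha$, and let $D$ be an increasing union of weakly complete domains $D_j\subseteq X$. If $\alpha$ is not constant on $D$, then $D$ is weakly complete.
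\end{corollary}

\begin{proof}
The domain $D$ is locally Stein by the Behnke--Stein theorem. Suppose that an exceptional curve $E$ is isolated in $X\setminus D$, and let $U$ be a small strongly pseudoconvex neighborhood of $E$. For large $j$ we have $\partial U\subset D_j$. Then $U\setminus D_j$ is a compact local maximum set containing $E$, so it equals $E$. This is impossible, because $D_j$ is weakly complete.
\end{proof}

\begin{remark}\label{rest}
Let $X$ be non-compact. We do not know whether Theorem \ref{main} remains true when every psh exhaustion of $X$ is constant on $D$. The hypothesis was used only in the last paragraph of Case (a). So if $\widehat D$ is not weakly complete, then a sublevel set of $X$ carries a non-constant psh function which is constant on $D$ and pluriharmonic outside $\partial D$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ala} Y. Alaoui, \emph{On the Levi problem with singularities}, arXiv:math/0101104.

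\bibitem{Al} H. Alexander, \emph{Projections of polynomial hulls}, J. Funct. Anal. 13 (1973).

\bibitem{BT} E. Bedford and B. A. Taylor, \emph{Fine topology, \v Silov boundary, and $(dd^c)^n$}, J. Funct. Anal. 72 (1987).

\bibitem{Brun} J. Brun, \emph{Le probl\`eme de Levi dans les fibr\'es \`a base de Stein et \`a fibre une courbe compacte}, Ann. Inst. Fourier 27 (1977).

\bibitem{Bru} M. Brunella, \emph{On K\"ahler surfaces with semipositive Ricci curvature}, Riv. Mat. Univ. Parma 1 (2010).

\bibitem{Buch} N. Buchdahl, \emph{On compact K\"ahler surfaces}, Ann. Inst. Fourier 49 (1999).

\bibitem{CX} Z. Chen and B. Xiao, \emph{Regularity of plurisubharmonic exhaustions and related problems}, arXiv:2612.09791.

\bibitem{Col} M. Col\c toiu, \emph{The Levi problem on Stein spaces with singularities. A survey}, arXiv:0905.2343.

\bibitem{CJ} M. Col\c toiu and C. Joi\c ta, \emph{The Levi problem in the blow-up}, Osaka J. Math. 47 (2010).

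\bibitem{CT} M. Col\c toiu and M. Tib\u ar, \emph{On the disk theorem}, Math. Ann. 345 (2009).

\bibitem{D92} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992).

\bibitem{D00} J.-P. Demailly, \emph{On the Ohsawa--Takegoshi--Manivel $L^2$ extension theorem}, Progr. Math. 188, Birkh\"auser, 2000.

\bibitem{DG} F. Docquier and H. Grauert, \emph{Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. 140 (1960).

\bibitem{El} G. Elencwajg, \emph{Pseudo-convexit\'e locale dans les vari\'et\'es k\"ahl\'eriennes}, Ann. Inst. Fourier 25 (1975).

\bibitem{Gr} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962).

\bibitem{GR} H. Grauert and O. Riemenschneider, \emph{Verschwindungss\"atze f\"ur analytische Kohomologiegruppen auf komplexen R\"aumen}, Invent. Math. 11 (1970).

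\bibitem{La} A. Lamari, \emph{Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier 49 (1999).

\bibitem{LY} N. Levenberg and H. Yamaguchi, \emph{Pseudoconvex domains in the Hopf surface}, J. Math. Soc. Japan 67 (2015).

\bibitem{Mie} C. Miebach, \emph{Pseudoconvex non-Stein domains in primary Hopf surfaces}, Izv. Math. 78 (2014).

\bibitem{M} S. Mongodi, \emph{Weakly complete domains in Grauert type surfaces}, arXiv:1805.00584.

\bibitem{MS} S. Mongodi and Z. Slodkowski, \emph{Domains with a continuous exhaustion in weakly complete surfaces}, arXiv:1904.03497.

\bibitem{MST} S. Mongodi, Z. Slodkowski and G. Tomassini, \emph{Weakly complete complex surfaces}, Indiana Univ. Math. J. 67 (2018).

\bibitem{Oh} T. Ohsawa, \emph{Weakly $1$-complete manifold and Levi problem}, Publ. Res. Inst. Math. Sci. 17 (1981).

\bibitem{Ri} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. 175 (1968).

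\bibitem{Sim} R. R. Simha, \emph{On the complement of a curve on a Stein space of dimension two}, Math. Z. 82 (1963).

\bibitem{Sl} Z. Slodkowski, \emph{Local maximum property and $q$-plurisubharmonic functions in uniform algebras}, J. Math. Anal. Appl. 115 (1986).

\bibitem{ST} Z. Slodkowski and G. Tomassini, \emph{Minimal kernels of weakly complete spaces}, J. Funct. Anal. 210 (2004).

\end{thebibliography}

\end{document}
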